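\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dr}{dr}

\begin{document}
\title{Exact degrees for families of generalized Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
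We study the $L$-functions obtained by applying a linear algebra operation to the family of toric exponential sums of $f(x)+\Lambda x^\mu$. Haessig and Sperber bounded their degree and total degree when $f$ is quasihomogeneous. We prove the optimal bounds, which are linear in the dimension of the operation, and we compute the degree exactly from the critical points of $f+x^\mu$. The formula covers the characteristics in which wild monodromy is nonabelian, and its hypothesis on the characteristic is sharp. We also obtain bounds, and for explicitly large $p$ an exact formula, without quasihomogeneity.
\end{abstract}

\section{Introduction}

This paper determines the degree, and the best bound for the total degree, of the $L$-functions attached to a class of families of toric exponential sums. The model is the hyperkloosterman family
\[
x_1+\cdots+x_n+\frac{\Lambda}{x_1\cdots x_n}
\]
over a finite field $\F_q$ of characteristic $p$. Haessig and Sperber \cite{HS} generalized it to
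\[
F(\Lambda,x)=f(x)+\Lambda x^\mu ,
\]
where $f$ is a nondegenerate Laurent polynomial whose Newton polytope $\sigma$ spans a hyperplane $l_\sigma=1$, and $l_\sigma(\mu)\neq1$. Each fiber has $N$ Frobenius eigenvalues. A linear algebra operation $\cL$, such as a symmetric or exterior power, turns them into $\cL N$ eigenvalues. The resulting Euler product $L(\cL,F,T)$ is a rational function, with $R$ zeros and $S$ poles, say. Put $\kappa=|1-l_\sigma(\mu)|$. The main theorem of \cite{HS} (Theorem 9.2 of the arXiv version) gives
\begin{equation}\label{E:old}
0\le R-S\le \frac{D}{\kappa}\,\cL N,\qquad R+S\le 5\cdot 2^{1+2n|\cL|}\,\frac{D}{\kappa}\,\cL N .
\end{equation}
Here $D\geq1$ is an integer depending on $\sigma$ and $\mu$, and $|\cL|$ is the tensor order of $\cL$. (The factor $\cL N$ in the first bound is omitted there, but is needed.)

We first replace (\ref{E:old}) by the single inequality $\kappa(R-S)+S\le\cL N$. It gives
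\[
R-S\le \cL N/\kappa,\qquad R+S\le\max(2,1/\kappa)\,\cL N ,
\]
and both bounds are attained. Bounds of this shape hold for nondegenerate $f$ that are not quasihomogeneous, and for every position of $\mu$; see Theorem \ref{T:bounds}.

Our main goal is the degree itself. Write $1-l_\sigma(\mu)=m/d$, where $d$ is the denominator of the form $l_\sigma$. If $p>N$, then for every family of \cite{HS} and every $\cL$,
\begin{equation}\label{E:intro}
R-S=(\cL N-\delta)/\kappa ,
\end{equation}
where $\delta$ counts the weights of $\cL$ that vanish on the atypical values of $f+x^\mu$. Theorem \ref{T:tame} says exactly when (\ref{E:intro}) holds for smaller $p\nmid m$. For $p\mid m$ a different formula holds (Theorem \ref{T:wild}). When $\mu$ lies on no wall of the cone over $\sigma$ modulo $p$, the two formulas give the degree for all $p$ greater than the lattice volume $\vol(\sigma)$. This means all $p$ in the hyperkloosterman case. The condition is sharp: (\ref{E:intro}) can fail for $p=\vol(\sigma)$. Theorem \ref{T:general} computes the degree without quasihomogeneity when $p$ exceeds an explicit bound independent of $\cL$.

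Some cases remain without a closed formula. For $p\le\vol(\sigma)$ the critical points may have wild vanishing cycles, and when $\mu$ lies on a wall modulo $p$ we need $p>N$. In these cases we give the bounds and, for $p\nmid m$, an exact formula containing a local Swan conductor. We bound $S$ but do not compute it.

Exact degrees were known for particular families. For symmetric powers of the hyperkloosterman family they are due to Fu and Wan \cite{FW} when $p\nmid n+1$, and to Yun \cite{Yun} when $n=1$ and $p=2$. Gao \cite{Gao} recently treated symmetric and exterior powers for odd $p\mid n+1$, using Heisenberg groups. Theorem \ref{T:wild} extends his degree formulas to general $f$, $\mu$ and $\cL$, and to $p=2$. Under the assumption $\delta=0$, the hyperkloosterman family and a weighted variant are studied $p$-adically in \cite{HS24} and \cite{Wei}, where Newton polygons are also estimated. Our methods are $\ell$-adic. Laumon's stationary phase was applied to such degrees by Haessig and Rojas-Le\'on \cite{HR} for the Airy family. Detecting slopes by twisting, and bounding cohomology by slopes, are techniques of Katz \cite{GKM}. The Artin--Schreier covers in Section \ref{S:wild} are of the type studied in \cite{GV}.

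\section{The family and its fibers}\label{S:fibers}

Let $\F=\overline{\F}_q$, $f\in\F_q[x_1^\pm,\dots,x_n^\pm]$ and $0\ne\mu\in\Z^n$. Let $\Delta$ be the convex hull of $0$ and the support of $f$, and let $\Delta'=\conv(\Delta,\mu)$. Put
\[
N_f=n!\Vol\Delta,\qquad N=n!\Vol\Delta'.
\]
A Laurent polynomial $g$ is \emph{nondegenerate} with respect to a polytope if, for each face not containing $0$, the part of $g$ on that face has no critical point in $\Gm^n$. We always assume the first two of the following hypotheses, and say when the others are used.
\begin{itemize}
\item[] H(i). $\dim\Delta=n$, and $f$ is nondegenerate with respect to $\Delta$.
\item[] H(ii). $F(\lambda,x)$ is nondegenerate with respect to $\Delta'$ for almost all $\lambda\in\F^*$.
\item[] H(iii). The Newton polytope $\sigma$ of $f$ lies in a hyperplane $l_\sigma=1$, and $l_\sigma(\mu)\neq1$.
\item[] H(iv). H(iii) holds, and $p\nmid\phi(\mu)$ for each primitive integral linear form $\phi$ defining a facet of the cone over $\sigma$.
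\end{itemize}
The families of \cite{HS} satisfy H(i)--H(iii), by Theorems 2.1 and 5.1 there. They satisfy H(iv) whenever $0$ is interior to $\Delta'$, and whenever $l_\sigma(\mu)>1$. (In the latter case \cite{HS} inverts $\Lambda$, which does not change the $L$-function.)

Fix a prime $\ell$ that is a primitive root modulo $p$, and a nontrivial additive character of $\F_p$. Write $\AS(g)$ for the Artin--Schreier sheaf of a function $g$, and $[b]$ for the $b$-th power map of $\Gm$. Cohomology is taken over $\F$. We use two results about a Laurent polynomial $g$ in $n$ variables. Let $\Delta(g)$ be the convex hull of $0$ and its support.
\begin{itemize}
\item[(A)] \cite{AS} For every $g$, $0\le(-1)^n\chi_c(\Gm^n,\AS(g))\le n!\Vol\Delta(g)$.
\item[(B)] \cite{DL} If $g$ is nondegenerate and $\dim\Delta(g)=n$, then $H^i_c(\Gm^n,\AS(g))=0$ for $i\neq n$, and $H^n_c$ has dimension $n!\Vol\Delta(g)$. It is pure of weight $n$ if $0$ is interior to $\Delta(g)$.
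\end{itemize}

We write $I\supset P$ for an inertia group and its wild subgroup, and $V\sim V'$ if two representations of $I$ agree on $P$. Slopes depend only on the action of $P$. Pullback by $[b]$ multiplies them by the prime-to-$p$ part of $|b|$. An \emph{operation} $\cL$ is any algebraic representation of $GL_N$, and $\cL N$ is its dimension. The slopes of $\cL V$ are at most the largest slope of $V$. See \cite[Chapter 1]{GKM}.

Let $pr$ be the projection $(\Lambda,x)\mapsto\Lambda$, and put $K=Rpr_!\AS(F)[n+1]$.

\begin{proposition}\label{P:perverse}
$K$ is a perverse sheaf on $\Gm$ of generic rank $N$, and $\chi_c(\Gm,K)=N_f$.
\end{proposition}

\begin{proof}
Since $pr$ is affine, ${}^pH^b(K)=0$ for $b<0$. By H(ii) and (B), the generic rank is $N$ and ${}^pH^b(K)$ is punctual for $b>0$. The substitution $\Lambda\mapsto\Lambda x^{-\mu}$ turns $F$ into $f(x)+\Lambda$. So by (B), $R\Gamma_c(\Gm,K)$ is concentrated in degree $0$, where it has dimension $N_f$. A perverse sheaf on $\Gm$ has $H^a_c$ only for $a=0,1$. Hence the spectral sequence $H^a_c({}^pH^b(K))\Rightarrow H_c^{a+b}(K)$ degenerates, and the punctual sheaves vanish.
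\end{proof}

Thus $\dr_\lambda:=N-(-1)^n\chi_c(\Gm^n,\AS(F(\lambda,x)))$ is the dimension of the vanishing cycles of $K$ at $\lambda$. It is nonnegative, and is zero exactly when $K$ is lisse at $\lambda$. Let $U\subset\Gm$ be the open set where $\dr_\lambda=0$. Then $K|_U=\cF[1]$ with $\cF$ lisse of rank $N$. The Grothendieck--Ogg--Shafarevich formula reads
\begin{equation}\label{E:GOS}
\chi_c(\Gm,K)=\sum_{\lambda\in\F^*}(\dr_\lambda+\Sw_\lambda\cF)+\Sw_0\cF+\Sw_\infty\cF ,
\end{equation}
and likewise for any perverse sheaf on $\Gm$.

\section{Total space}\label{S:total}

For each facet $\sigma$ of $\Delta$ not containing $0$, let $l_\sigma=1$ be its equation. With an empty maximum read as $0$, put
\[
r_\infty=\max_{l_\sigma(\mu)<1}\frac1{1-l_\sigma(\mu)},\quad
r_0=\max_{l_\sigma(\mu)>1}\frac1{l_\sigma(\mu)-1},\quad
v=\sum_{l_\sigma(\mu)=1}n!\Vol\conv(0,\sigma).
\]
Let $\Pi\subset\mathbb R\times\mathbb R^n$ be the pyramid with base $\{0\}\times\Delta$ and apex $(1,\mu)$. For $r>r_\infty$ and $r'>r_0$, let $\Pi(r,r')$ be the convex hull of $\Pi$, $(r,0)$ and $(-r',0)$.

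\begin{lemma}\label{L:volume}
$(n+1)!\Vol\Pi(r,r')=(r+r')N+v$.
\end{lemma}

\begin{proof}
The facets of $\Pi$ not containing the origin lie in the hyperplanes $l_\sigma(x)+(1-l_\sigma(\mu))\Lambda=1$. Call a facet upper, lower or vertical according to the sign of the $\Lambda$-component of its outer normal. For a nonvertical facet $G$, let $a_G$ be the intercept of its hyperplane with the $\Lambda$-axis, and let $w_G$ be $n!$ times the volume of its projection to $\mathbb R^n$. Then $0\le a_G\le r_\infty$ for upper facets and $-r_0\le a_G\le0$ for lower ones. The upper facets project to a subdivision of $\Delta'$, and so do the lower ones.

Coning from the origin gives $(n+1)!\Vol\Pi=\sum|a_G|w_G+v$. The point $(r,0)$ lies beyond exactly the upper facets. Adjoining it adds $\sum_{\rm upper}(r-a_G)w_G$ and leaves the lower boundary unchanged. Adjoining $(-r',0)$ then adds $\sum_{\rm lower}(r'-|a_G|)w_G$.
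\end{proof}

\begin{theorem}\label{T:slopes}
Let $s_{y,1},\dots,s_{y,N}$ be the slopes of $\cF$ at $y$, and write $s^+=\max(s,0)$. Then
\[
\sum_{\lambda\in\F^*}(\dr_\lambda+\Sw_\lambda\cF)+\sum_j(s_{0,j}-r_0)^++\sum_j(s_{\infty,j}-r_\infty)^+\le v .
\]
\end{theorem}

\begin{proof}
Choose $r=u/b>r_\infty$ and $r'=u'/b>r_0$, neither of them a slope, with $p\nmid buu'$. Let $G=F(t^b,x)+t^u+t^{-u'}$. By (\ref{E:GOS}) for $[b]^*K\otimes\AS(t^u+t^{-u'})$, the number $(-1)^{n+1}\chi_c(\Gm^{n+1},\AS(G))$ equals
\[
b\Big(\sum_\lambda(\dr_\lambda+\Sw_\lambda\cF)+\sum_j\max(s_{0,j},r')+\sum_j\max(s_{\infty,j},r)\Big).
\]
By (A) and Lemma \ref{L:volume} it is at most $b((r+r')N+v)$. Let $r$ and $r'$ decrease to $r_\infty$ and $r_0$.
\end{proof}

Under H(iii) we have $v=0$ and $\{r_0,r_\infty\}=\{0,1/\kappa\}$. Proposition \ref{P:perverse} and (\ref{E:GOS}) then give the following.

\begin{corollary}\label{C:slopes}
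Assume H(iii). Then $U=\Gm$. If $l_\sigma(\mu)<1$, then $\cF$ is tame at $0$, and at $\infty$ it has slopes at most $1/\kappa$ and Swan conductor $N_f$. If $l_\sigma(\mu)>1$, the roles of $0$ and $\infty$ are exchanged.
\end{corollary}

\section{Critical points}\label{S:critical}

We recall stationary phase in the form we need. Laumon's local Fourier transform $\mathcal F^{(0,\infty)}$ is an exact functor. It takes a representation $\Phi$ of $I$ to one of dimension $\dim\Phi+\Sw\Phi$, with the same Swan conductor and all slopes less than $1$ \cite[2.4.3]{Laumon}. If a function on a smooth $n$-dimensional variety has an isolated critical point $x$, let $\Phi_x$ be its vanishing cycles (in degree $n-1$), and let $W_x$ be their transform. By Deligne's formula \cite{SGA7}, $\dim W_x$ is the Milnor number $\nu_x$.

\begin{lemma}\label{L:phase}
Let $g$ be a function on a smooth $n$-dimensional variety $X$ over $\F$. Suppose that for almost all $\tau$ the groups $H^i_c(X,\AS(\tau g))$ vanish for $i\neq n$. Then the vanishing cycles $\Phi_c$ of $Rg_!\Ql$ at each $c\in\F$ lie in degree $n-1$. Let $W_c$ be the transform of $\Phi_c$.
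\begin{enumerate}
\item[(a)] At $\tau=\infty$ the sheaf formed by the groups $H^n_c$ is $\bigoplus_c\AS(c\tau)\otimes W_c$, plus a part with slopes greater than $1$.
\item[(b)] The sum of the $W_x$, over the isolated critical points with $g(x)=c$, is a direct summand of $W_c$.
\item[(c)] Any $W_c$ or $W_x$ of dimension less than $p$ is tame, as is the corresponding $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf in (a) is, generically and up to shift, the Fourier transform of $Rg_!\Ql$. Apply the stationary phase formula \cite[2.3--2.4]{Laumon}, \cite[7.4]{ESDE} to each ${}^pH^b(Rg_!\Ql)$. For $b\neq n$ the transform is generically zero, so there are no vanishing cycles. For $b=n$ we get (a).

Compute $\Phi_c$ on a compactification of $g$. An isolated critical point is open and closed in the support of the complex of vanishing cycles, which gives (b).

Each $\Phi$ is defined over $\Ql$, where the $p$-th cyclotomic polynomial is irreducible. If $\Phi$ is wild, the image of $P$ contains an element of order $p$. Then $\dim\Phi\ge p-1$ and $\Sw\Phi\geq1$, which proves (c).
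\end{proof}

From here to the end of Section \ref{S:wild}, assume H(iii). Let $\omega=d\,l_\sigma$ be primitive and integral, with $d>0$. Put
\[
e=\omega(\mu),\qquad m=d-e=Qm',\qquad \vol(\sigma)=N_f/d,\qquad F_1=f+x^\mu ,
\]
where $Q$ is a power of $p$ and $p\nmid m'$. Thus $\kappa=|m|/d$, and $\vol(\sigma)$ is the normalized lattice volume of $\sigma$. We view $\omega$ also as a cocharacter $t\mapsto t^\omega$ of $\Gm^n$.

We have $p\nmid d$. Otherwise $\sum\omega_ix_i\partial_if=df=0$, so the $x_i\partial_if$ would span at most $n-1$ sections of an ample bundle on the toric variety of $\sigma$. That variety has dimension $n-1$, so they would have a common zero, contrary to H(i).

Let $\cE$ be the sheaf with stalks $H^n_c(\Gm^n,\AS(\tau F_1))$. The identity $F(t^m,t^\omega x)=t^dF_1(x)$ gives $[m]^*\cF\cong[d]^*\cE$, and shows that the other cohomology groups vanish. By Corollary \ref{C:slopes},
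\begin{equation}\label{E:transfer}
\Sw_0\cL\cF+\Sw_\infty\cL\cF=\frac Q\kappa\Sw_\infty\cL\cE,\qquad \Sw_\infty\cE=\frac{\kappa N_f}{Q},
\end{equation}
and the slopes of $\cE$ at $\infty$ are at most $1/Q$. Lemma \ref{L:phase} for $g=F_1$ therefore gives
\begin{equation}\label{E:local}
\cE\sim\bigoplus_c\AS(c\tau)\otimes W_c .
\end{equation}

\begin{lemma}\label{L:count}
Assume H(iv). The critical points $x$ of $F_1$ on $\Gm^n$ are isolated, and
\[
\sum_x\nu_x=\kappa N_f=|m|\vol(\sigma),\qquad \nu_x\le Q\vol(\sigma),\qquad F_1(x)=(m/d)\,x^\mu .
\]
\end{lemma}

\begin{proof}
The equations $x_i\partial_iF_1=0$ are supported in the pyramid $\conv(\sigma,\mu)$, of normalized volume $\kappa N_f$. Their restrictions to a face of $\sigma$ have no solution in the torus, by H(i). Any other proper face is $\conv(\gamma,\mu)$, where $\gamma$ is a proper, possibly empty, face of $\sigma$. One of the forms $\phi$ in H(iv) vanishes on $\gamma$. The corresponding combination of the restricted equations is $\phi(\mu)x^\mu=0$, which has no solution. So there are no solutions on the toric boundary, and the count is Kouchnirenko's theorem \cite{Kou}.

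The $|m'|$-th roots of unity act freely on the critical points through $\omega$ and preserve $\nu_x$. This gives the bound on $\nu_x$. The last formula follows from $\sum\omega_ix_i\partial_iF_1=df+ex^\mu$.
\end{proof}

The same argument on faces shows that H(i) and H(iv) imply H(ii).

\begin{proposition}\label{P:tame}
Assume H(iv) and $p\nmid m$. Then $W_c=\bigoplus_{F_1(x)=c}W_x$ for $c\neq0$, and $W_0$ is tame.
\end{proposition}

\begin{proof}
All critical values are nonzero. By (\ref{E:transfer}), (\ref{E:local}) and Lemmas \ref{L:phase}(b) and \ref{L:count},
\[
\kappa N_f=\sum_{c\neq0}\dim W_c+\Sw W_0\ \ge\ \sum_x\nu_x=\kappa N_f .\qedhere
\]
\end{proof}

\section{The case $p\mid m$}\label{S:wild}

Now let $Q>1$. All critical values of $F_1$ are zero, and the role of $\AS(\tau)$ is taken by the sheaf of rank $Q$
\[
\cR(\tau)=H^1_c\big(\mathbb A^1,\AS(\tau(w^Q+w^{Q+1}))\big).
\]
We first compute the Swan conductor of any operation on a sum of translates of $\cR$.

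Let $\xi_1,\dots,\xi_r\in\F^*$ with $Qr\le N$, and choose $\eta_j$ with $\eta_j^{Q+1}=\xi_j$. For $\bk\in\Z^r$ define
\[
i(\bk)=\min\Big\{i\geq1\text{ odd}:\ \sum_jk_j\eta_j^{Q^i+1}\neq0\Big\},
\]
with $i(\bk)=\infty$ and $Q^{-i(\bk)}=0$ if there is no such $i$. Let $E\subset\F$ be the $\F_{Q^2}$-span of the $\eta_j$, and let $A=\mathrm{Hom}_{\F_{Q^2}}(E,\F_{Q^2})$.

For $\alpha\in\F_{Q^2}$ define a diagonal $Q\times Q$ matrix $J_\alpha$ as follows. $J_0$ is the identity. For $\alpha\neq0$, $J_\alpha$ has characteristic polynomial $(X^p-\varepsilon)^{Q/p}$, where $\varepsilon=1$ if $p$ is odd and $\varepsilon=(-1)^{\Tr_{\F_Q/\F_2}(\alpha^{Q+1})}$ if $p=2$. For $a\in A$ write
\[
\Tr\cL\big(\mathrm{diag}(X_1J_{a(\eta_1)},\dots,X_rJ_{a(\eta_r)},1_{N-Qr})\big)=\sum_\bk n_a(\bk)X^\bk ,
\]
and put
\begin{equation}\label{E:Sigma}
\Sigma(\cL;\xi)=\sum_\bk n_0(\bk)\big(1+Q^{-i(\bk)}\big)-\frac1{|A|}\sum_{a\in A}\ \sum_{i(\bk)=\infty}n_a(\bk).
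\end{equation}

\begin{proposition}\label{P:Swan}
Let $V$ be the sum of the $\cR(\xi_j\tau)$ and a trivial representation of dimension $N-Qr$. Then $\Sw_\infty\cL V=\Sigma(\cL;\xi)/(Q+1)$. Also $\Sw_\infty\cR=1$.
\end{proposition}

\begin{proof}
Pull back by $\tau=s^{Q+1}$, which multiplies Swan conductors by $Q+1$. Substituting $x=\eta_jsw$ turns $\cR(\xi_j\tau)$ into
\[
V_j=H^1_c\big(\mathbb A^1,\AS(x^{Q+1}+\eta_js\,x^Q)\big).
\]
Let $I$ now be the inertia group at $s=\infty$. It commutes with the torus that scales the $V_j$. So $\cL V$ is the sum of $I$-stable weight spaces $(\cL V)_\bk$, of dimensions $n_0(\bk)$.

\medskip\noindent\emph{Step 1: a cover.} Choose roots $y_\eta$ of $y^{Q^2}+y=-\eta s$ depending $\F_{Q^2}$-linearly on $\eta\in E$, and put $y_j=y_{\eta_j}$. Substitute $x\mapsto x+y_j$ and use $\AS(g^p)\cong\AS(g)$. This gives
\begin{equation}\label{E:split}
V_j\cong\AS(-y_j^{Q+1})^{\oplus Q}\quad\text{over }\F(s,y_j).
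\end{equation}
Fix $\theta$ with $\theta^{Q^2-1}=-1$, taking $\theta=1$ if $p=2$. An element $g\in I$ acts by $y_\eta\mapsto y_\eta+\theta a(\eta)$ for some $a\in A$. The map $I\to A$ is onto by Artin--Schreier theory, since no nonzero multiple of $s$ has the form $u^p-u$ in $\F((1/s))$.

The curve with coordinates $s$ and $y_\eta$ is therefore a connected smooth unipotent group of dimension one. So it is isomorphic to $\mathbb G_a$, with coordinate $z$, say. Multiplication of all coordinates by an element of $\F_{Q^2}^*$ is an automorphism. It multiplies $z$ by the same element, because $s$ is \'etale. Write $\pi$ for the $Q$-th power map. Then $s=Y(z)$ and $y_j=Y_j(z)$, where $Y$ and $Y_j$ lie in the twisted polynomial ring $\F\{\pi\}$ and involve only even powers of $\pi$. Moreover $Y$ has nonzero constant term and degree $2h$ in $\pi$, where $Q^{2h}=|A|$.

\medskip\noindent\emph{Step 2: slopes.} By (\ref{E:split}), $(\cL V)_\bk$ becomes a multiple of $\AS(-\sum k_jy_j^{Q+1})$ on this cover. Modulo terms $u^p-u$ we have
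\[
\sum_jk_jY_j(z)^{Q+1}\equiv\sum_{i\ge1\text{ odd}}c_iz^{Q^i+1}
\]
for some $c_i\in\F$. Let $*$ be the anti-involution $(c\pi^i)^*=\pi^{-i}c$ of $\F\{\pi^{\pm1}\}$. Comparing the contributions of each pair of monomials of $Y_j$ shows that
\[
B:=\sum_jk_jY_j^*(\pi+\pi^{-1})Y_j=\sum_i(c_i\pi^i+\pi^{-i}c_i).
\]
The equation of the cover is $(\pi+\pi^{-1})Y_j=-\pi^{-1}\eta_jY$, and its adjoint is $Y_j^*(\pi+\pi^{-1})=-Y^*\eta_j\pi$. In the skew field of Laurent series in $\pi^{-1}$ we have $(\pi+\pi^{-1})^{-1}=\pi^{-1}-\pi^{-3}+\cdots$. Hence
\[
B=Y^*\Big(\sum_jk_j\eta_j(\pi+\pi^{-1})^{-1}\eta_j\Big)Y
=Y^*\Big(\sum_{i\text{ odd}}\pm\Big(\sum_jk_j\eta_j^{Q^i+1}\Big)^{Q^{-i}}\pi^{-i}\Big)Y .
\]
The highest powers of $\pi$ in $Y^*$ and $Y$ are $0$ and $2h$.

If $i(\bk)=\infty$, then $B=0$ and $\AS(-\sum k_jy_j^{Q+1})$ is trivial. So $I$ acts on $(\cL V)_\bk$ through $A$. Otherwise $B$ has degree $2h-i(\bk)$, and this character has conductor $1+|A|Q^{-i(\bk)}$ at $z=\infty$.

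The group $A$ acts on $z$ by translations, so its only ramification break is $1$. Its nontrivial characters therefore have slope $1$. By Herbrand's theorem, a slope $\beta>1$ on the cover comes from the slope $1+(\beta-1)/|A|$. Thus $(\cL V)_\bk$ has all slopes $1+Q^{-i(\bk)}$, apart from its $I$-invariants. In particular $V_j$ has slope $1+1/Q$. Hence $\Sw_\infty\cR=1$, and $V_j$ is irreducible because Swan conductors are integers. It remains to show that the last term of (\ref{E:Sigma}) is $\dim(\cL V)^I$.

\medskip\noindent\emph{Step 3: traces on $V_j$.} The subgroup fixing $y_j$ has index $Q^2$ and acts on $V_j$ by scalars. It accounts for the whole of $\sum_g|\Tr g|^2$, so every other $g$ has trace $0$. Suppose $g$ moves $y_j$ by $\alpha\neq0$. Then $g,\dots,g^{p-1}$ have trace $0$ and $g^p$ is a scalar $\varepsilon$. So $g$ has characteristic polynomial $(X^p-\varepsilon)^{Q/p}$.

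To find $\varepsilon$, let $u^p-u=-y_j^{Q+1}$, and put $\beta(y)=\sum_{1\le p^i<Q}(\alpha^Qy)^{p^i}$. Since $\alpha^{Q^2}=-\alpha$, we have $\beta^p-\beta=-\alpha y^Q-\alpha^Qy$. So $gu=u+\beta(y_j)+\text{const}$, and $g^pu=u+\binom p2\beta(\alpha)$. This gives $\varepsilon=1$ for odd $p$, and $\varepsilon=(-1)^{\Tr_{\F_Q/\F_2}(\alpha^{Q+1})}$ for $p=2$.

\medskip\noindent\emph{Step 4: invariants.} Let $i(\bk)=\infty$, and let $g\in I$ map to $a\in A$. For $j$ in the set $M=\{j:a(\eta_j)=0\}$, $g$ acts on $V_j$ by a scalar $\zeta_j$. By Step 3 its trace on $(\cL V)_\bk$ is $n_a(\bk)\prod_{j\in M}\zeta_j^{k_j}$.

Suppose $n_a(\bk)\neq0$. Then $p\mid k_j$ for $j\notin M$, since the eigenvalues of $J_{a(\eta_j)}$ are stable under the $p$-th roots of unity. So the subfamily indexed by $M$ also has $i=\infty$. By Step 2 for that subfamily, $\AS(-\sum_{j\in M}k_jy_j^{Q+1})$ is trivial over the field generated by $s$ and the $y_j$, $j\in M$. As $g$ fixes this field, $\prod_{j\in M}\zeta_j^{k_j}=1$. The trace is thus $n_a(\bk)$, and we finish by averaging over $A$.
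\end{proof}

To compare $F_1$ with $\cR$ we need a variant of the Thom--Sebastiani theorem. Write $W(G)$ for $W_x$ when $G$ is a germ with an isolated critical point $x$.

\begin{lemma}\label{L:TS}
Let $G(t)$ have an isolated critical point at $t_0$, and let $b(t)$ be a unit there. Let $\varphi$ be a germ in other variables with an isolated critical point $z_0$, of critical value $0$ and Milnor number $\nu<p$. Then $W(G+b\varphi)\sim W(G)^{\oplus\nu}$.
\end{lemma}

\begin{proof}
If $\varphi$ has no variables, then $\nu=1$ and there is nothing to prove. Otherwise, after replacing $\varphi$ by an isomorphic germ, we may assume that it is proper over a neighborhood of $s=0$ and smooth away from $z_0$ (\cite[\S2]{SGA7}; see also \cite{Org}). By proper base change, the vanishing cycles of $G+b\varphi$ are those of $G(t)+b(t)s$ at $(t_0,0)$, with coefficients in $R\varphi_*\Ql$.

We compute in Grothendieck groups, which suffices because $P$ acts semisimply. By Lemma \ref{L:phase}(c), the class of $R\varphi_*\overline{\mathbb Q}_\ell$ near $s=0$ is a multiple of the constant sheaf plus, up to a common sign, $\nu$ Kummer sheaves $j_!\mathcal K_\chi(s)$ extended by zero. The constant sheaf contributes nothing, since $G+bs$ is smooth. In the coordinates $t$ and $s'=b(t)s$ the function is $G(t)+s'$, and locally $\mathcal K_\chi(s)\cong\mathcal K_\chi(s')$.

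Push forward by the finite map $G$. The direct image of $\Ql$ is the constant sheaf, which again contributes nothing, plus $j_!\Phi_G$. So each $\chi$ contributes the local convolution $\Phi_G*\mathcal K_\chi$. By \cite[2.7]{Laumon}, its transform is the tensor product of $W(G)$ with the transform of $\mathcal K_\chi$, which is a tame character.
\end{proof}

\begin{lemma}\label{L:normal}
If $G=w^Q+w^{Q+1}+O(w^{Q+2})$ and $\xi\in\F^*$, then $W(\xi G)\sim\cR(\xi\tau)$.
\end{lemma}

\begin{proof}
For $j\geq2$, the substitution $w\mapsto w+\beta w^j$ changes $G$ by $\beta w^{Q+j}+\beta^Qw^{jQ}+O(w^{Q+j+1})$. Since $jQ\geq Q+j$, we can remove the higher terms one at a time. So we may take $G=w^Q+w^{Q+1}$. By Lemma \ref{L:phase}, $W(\xi G)$ is then a summand of $\cR(\xi\tau)$, and both have dimension $Q$.
\end{proof}

\begin{proposition}\label{P:wild}
Assume H(iv) and $p\mid m$. Then $Q$ divides every $\nu_x$. Suppose that every $\nu_x<pQ$, and let $\xi_1,\dots,\xi_r$ list the values $x^\mu$ at the critical points of $F_1$, each repeated $\nu_x/Q$ times. Then for some $\epsilon\in\F^*$,
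\[
\cE\sim\bigoplus_j\cR(\epsilon\xi_j\tau)\oplus(\text{trivial}).
\]
\end{proposition}

\begin{proof}
Since $e\equiv d\not\equiv0\pmod p$, the subgroup $Z=\{z:z^\mu=1\}$ is smooth. For a critical point $x$, the map $(t,z)\mapsto t^\omega zx$ from $\Gm\times Z$ to $\Gm^n$ is \'etale. Put $\xi=x^\mu$, so that $f(x)=-\xi$, and let $\varphi(z)=f(zx)-f(x)$. In these coordinates
\[
F_1=\xi(t^e-t^d)+t^d\varphi(z).
\]
The Jacobian ideal is generated by the derivatives of $\varphi$ and by $\xi(t^{-m'}-1)^Q+\varphi$. So $\nu_x=Q\nu$, where $\nu$ is the Milnor number of $\varphi$.

Next, $t^e-t^d=t^e(1-t^{m'})^Q$. Here $1-t^{m'}$ is a coordinate at $t=1$, and $t^e$ has nonzero derivative. After rescaling this coordinate, $t^e-t^d=\epsilon(w^Q+w^{Q+1}+\cdots)$, with $\epsilon$ depending only on $d$ and $e$. Lemmas \ref{L:TS} and \ref{L:normal} give $W_x\sim\cR(\epsilon\xi\tau)^{\oplus\nu}$.

The summand $\bigoplus_xW_x$ of $\cE$ therefore has Swan conductor $\sum\nu_x/Q=\kappa N_f/Q$. By (\ref{E:transfer}) this is all of $\Sw_\infty\cE$, so the complement is tame.
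\end{proof}

\section{$L$-functions}\label{S:L}

Define
\[
L(\cL,F,T)=\prod_{\lambda\in|U|}\det\big(1-T^{\deg\lambda}\mathrm{Frob}_\lambda\mid\cL\cF\big)^{-1}=\frac{\prod_{i=1}^R(1-\alpha_iT)}{\prod_{j=1}^S(1-\beta_jT)},
\]
the right side being in lowest terms. Under H(iii) we have $U=\Gm$, and this is the $L$-function of \cite{HS}. Let $u$ be the number of points of $\F^*$ outside $U$, and let $h=\dim H^2_c(U,\cL\cF)$, the dimension of the geometric coinvariants. The trace formula and the Euler characteristic formula give
\begin{equation}\label{E:degree}
S\le h,\qquad R-S=u\,\cL N+\sum_{y\in\mathbb P^1(\F)\setminus U}\Sw_y\cL\cF .
\end{equation}

\begin{theorem}\label{T:bounds}
Assume only H(i) and H(ii), and put $\rho=r_0+r_\infty+v$. For every operation $\cL$,
\[
0\le R-S\le\rho\,\cL N,\qquad R+S\le\max(\rho,v+2)\,\cL N .
\]
If H(iii) holds as well, then
\[
\kappa(R-S)+S\le\cL N,\qquad R+S\le\max(2,1/\kappa)\,\cL N .
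\]
\end{theorem}

\begin{proof}
Let $s_y$ be the largest slope of $\cF$ at $y$. Theorem \ref{T:slopes} gives $u\le v$ and $u+\sum_ys_y\le\rho$. The coinvariants have slope $0$, so $\Sw_y\cL\cF\le s_y(\cL N-h)$. By (\ref{E:degree}),
\[
R-S\le\rho(\cL N-h)+uh .
\]
All assertions follow from this and $S\le h\le\cL N$. Under H(iii), $u=v=0$ and $\rho=1/\kappa$.
\end{proof}

The bounds under H(iii) are optimal. If $0$ is interior to $\Delta'$, then $N=\kappa N_f$, so the identity operation has $R-S=N/\kappa$. For every family, some power of $\det\cF$ is geometrically trivial \cite[1.3.4]{WeilII}, and this operation has $R=S=\cL N=1$. Finally, take $F=x^d+\Lambda x^{d+1}$ with $p\nmid d(d+1)$, and $\cL=\det$. The next theorem gives $R=d=\cL N/\kappa$ and $S=0$.

We now state the main results. Suppose first that $p\nmid m$. Let $c_1,\dots,c_N$ be the list in which each $c\in\F$ occurs $\dim W_c$ times, with $W_c$ as in (\ref{E:local}). Let $\delta$ be the number of weights $\bk\in\Z^N$ of $\cL$, counted with multiplicity, such that
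\[
k_1c_1+\cdots+k_Nc_N=0\quad\text{in }\F .
\]
The representation $\cL(\bigoplus W_c)$ is graded by the torus that scales each $W_c$. Let $W^0$ be the sum of the pieces of those degrees $(k_c)$ with $\sum k_cc=0$. It has dimension $\delta$.

\begin{theorem}\label{T:tame}
Assume H(iii) and $p\nmid m$.
\begin{enumerate}
\item[(a)] For every $\cL$ we have $R-S=(\cL N-\delta+\Sw W^0)/\kappa$ and $S\le\delta$. In particular $R-S=\cL N/\kappa$ if and only if $\delta=0$, and the $L$-function is then a polynomial.
\item[(b)] The formula $R-S=(\cL N-\delta)/\kappa$ holds for every $\cL$ if and only if all the $\Phi_c$ are tame.
\item[(c)] If $p>N$ (which forces $p\nmid m$), the formula holds. The multiplicity of $c$ in the list is then $|\chi_c(F_1^{-1}(c))-\chi_c(F_1^{-1}(c'))|$, for general $c'$.
\item[(d)] If H(iv) holds, the list consists of the critical values of $F_1$ on $\Gm^n$, each critical point counted $\nu_x$ times, followed by zeros. The formula then holds provided every $\nu_x<p$.
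\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{E:transfer}) and (\ref{E:degree}), $R-S=\Sw_\infty(\cL\cE)/\kappa$. By (\ref{E:local}), $\cL\cE$ is obtained from $\cL(\bigoplus W_c)$ by twisting the piece of degree $(k_c)$ by $\AS(\tau\sum k_cc)$. Before twisting, all slopes are less than $1$. So each piece outside $W^0$ acquires slope $1$, and $\Sw W^0<\delta$ unless $\delta=0$. The coinvariants have slope $0$, so $h\le\delta$. This proves (a).

If all $\Phi_c$ are tame, so is $W^0$. Conversely, take for $\cL$ the $p$-th tensor power, so that $W^0$ contains each $W_c^{\otimes p}$. If $W^0$ is tame, then $P$ acts on $W_c$ by a scalar character. That character extends to $I$, so its slope is an integer. Being less than $1$, the slope is $0$. This proves (b).

For (c), note that $|m|\le\kappa N_f\le N$ because $\conv(\sigma,\mu)\subset\Delta'$. Since $\dim W_c\le N<p$, Lemma \ref{L:phase}(c) shows that $\Phi_c$ is tame. Then $\dim W_c=\dim\Phi_c$, which is the stated difference of Euler characteristics. Part (d) follows from Proposition \ref{P:tame} and Lemma \ref{L:phase}(c).
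\end{proof}

\begin{theorem}\label{T:wild}
Assume H(iv) and $p\mid m$, and suppose that every critical point of $F_1$ has $\nu_x<pQ$. Let $\xi_1,\dots,\xi_r$ list the values $x^\mu$ at the critical points, each repeated $\nu_x/Q$ times. Then for every $\cL$,
\[
R-S=\frac{Q}{(Q+1)\kappa}\,\Sigma(\cL;\xi),
\]
with $\Sigma$ given by (\ref{E:Sigma}).
\end{theorem}

\begin{proof}
Rescale $\tau$ by $\epsilon$, and combine (\ref{E:transfer}) and (\ref{E:degree}) with Propositions \ref{P:wild} and \ref{P:Swan}.
\end{proof}

Since $\nu_x\le Q\vol(\sigma)$ by Lemma \ref{L:count}, we obtain:

\begin{corollary}\label{C:all}
If H(iv) holds and $p>\vol(\sigma)$, the degree of $L(\cL,F,T)$ is given for every $\cL$ by Theorem \ref{T:tame}(d) or by Theorem \ref{T:wild}.
\end{corollary}

For example, take $x_1^a+x_2+\cdots+x_n+\Lambda/(x_1\cdots x_n)$ with $p\nmid a$. Here $\vol(\sigma)=1$, $d=a$ and $m=N=an+1$, so the corollary applies to every such $p$. If $p\nmid N$, the $c_j$ are a common multiple of the $N$-th roots of unity, and $\Sym^k$ has degree
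\[
\frac aN\Big(\binom{N+k-1}{k}-\delta\Big).
\]
For $a=1$ this is the formula of \cite{FW}. For $\delta=0$ it shows that the upper bound in \cite{Wei} is an equality, as anticipated there. If $a=n=1$ and $p=2$, then $Q=\kappa=2$ and $r=1$. Theorem \ref{T:wild} gives $(k+1)/2$ for odd $k$ and $(k+1-(-1)^{k/2})/4$ for even $k$, in agreement with \cite{Yun}.

\begin{proposition}\label{P:sharp}
Let $p$ be odd and $F=x(1+y-y^p)+\Lambda/(xy)$. Then H(iv) holds, $p\nmid m$ and $\vol(\sigma)=p$. For the tensor square, $(\cL N-\delta)/\kappa=p^2$ but $R-S=p^2+p-1$.
\end{proposition}

\begin{proof}
The polynomial $1+y-y^p$ is separable, so H(i) holds. The numbers $\phi(\mu)$ are $-1$ and $1-p$, and we have $m=\kappa=2$ and $N=2p$. With $X=xy$ and $H=1+(1-y)^p/y$ we have $F_1=XH+1/X$. The critical points are $(X,y)=(\pm1,1)$, with values $\pm2$ and Milnor number $p$. So $\delta=2p^2$.

Near $(1,1)$ we have $F_1=2\sqrt H+(\sqrt{XH}-1/\sqrt X)^2$, and $2\sqrt H=2+w^p+w^{p+1}+\cdots$ with $w=1-y$. Apply Lemmas \ref{L:TS} and \ref{L:normal} with $Q=p$, and the symmetry $X\mapsto-X$. They give $W_{\pm2}\sim\cR(\pm\tau)$. By Poincar\'e duality $W^0\sim(\cR\otimes\cR^\vee)^{\oplus2}$. By Step 2 of Proposition \ref{P:Swan}, $\Sw(\cR\otimes\cR^\vee)=(p^2-1)/(p+1)=p-1$. Now use Theorem \ref{T:tame}(a).
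\end{proof}

For high symmetric powers, the exact degree also determines the total degree up to a term of lower order than $\cL N$, which grows like $k^{N-1}$.

\begin{corollary}\label{C:poles}
Assume H(iii), and that $0$ is interior to $\Delta'$. For $\cL=\Sym^k$ we have $S=O(k^{N-2})$, and hence $R+S=(R-S)+O(k^{N-2})$.
\end{corollary}

\begin{proof}
We may enlarge $\F_q$ so that $q\equiv1\pmod d$, since we will bound $h$. In suitable coordinates $f=y^dg(z)$. Summing first over $y$, the exponential sum of $f$ over $\F_{q^j}$ equals
\[
q^j\,\#\{g=0\}-(q^j-1)^{n-1}+\sum_{\chi^d=1,\ \chi\neq1}G_j(\chi)\sum_z\bar\chi(g(z)),
\]
where $G_j(\chi)$ is a Gauss sum. This is a signed sum of $j$-th powers of algebraic integers. All of them are multiples of $q$ or of a Gauss sum, except for a single $1$. By the proof of Proposition \ref{P:perverse}, $H^1_c(\Gm,\cF)$ therefore has an eigenvalue of weight $0$.

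By (B), $\cF$ is pure of weight $n\geq1$. If both local monodromy groups were finite, $H^1_c(\Gm,\cF)$ would have only the weights $n$ and $n+1$ \cite[1.8.4, 3.2.3]{WeilII}. So the geometric monodromy group contains a nontrivial unipotent element. Then $h$ is at most its number of Jordan blocks on $\Sym^k$. That is the number of monomials of degree $k$ having weight $0$ or $1$ for the associated $\mathfrak{sl}_2$, which is $O(k^{N-2})$.
\end{proof}

\section{$L$-functions of families that are not quasihomogeneous}\label{S:general}

In this section we drop H(iii). We assume that $0$ is interior to $\Delta'$, that $v=0$, and that $F(\lambda,x)$ is nondegenerate for all $\lambda\in\F^*$. The equations $x_i\partial_iF=0$ then have no solutions on the boundary of the toric variety of $\Delta'$. Hence
\[
\mathcal J=\F[\Lambda^\pm,x^\pm]/(x_1\partial_1F,\dots,x_n\partial_nF)
\]
is finite over $\F[\Lambda^\pm]$. Its fibers have length $N$ by \cite{Kou}, so it is free of rank $N$. Let $\xi_1,\dots,\xi_N$ be the eigenvalues of multiplication by $\Lambda x^\mu$ on $\mathcal J$. If $p>N$, they are Puiseux series at $0$ and at $\infty$, each with denominator at most $N$. For such a series let $\deg_y^+$ be its order of pole at $y$, or $0$ if it has no pole.

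\begin{theorem}\label{T:general}
Let $r>\max(r_0,r_\infty)$ be an integer, and suppose $p>4rN^3+1$. Then for every $\cL$,
\[
R-S=\sum_{y\in\{0,\infty\}}\ \sum_\bk\deg_y^+(k_1\xi_1+\cdots+k_N\xi_N),
\]
where $\bk$ runs over the weights of $\cL$, counted with multiplicity.
\end{theorem}

\begin{proof}
By Theorem \ref{T:slopes}, $U=\Gm$ and all slopes are less than $r$. We compute $\Sw_\infty\cL\cF$. The argument at $0$ is the same with $\Lambda$ inverted. Degrees are taken in $\Lambda$.

Since $N<p$, the group $P$ acts on $\cF$ by a sum of characters. Each is fixed by the inertia group of a Kummer cover of degree $b\le N$, and extends to a character of that group of $p$-power order and conductor less than $br<p$. A character of order $p^2$ or more has conductor at least $p$. So $\cF\sim\bigoplus\AS(g_j)$, where $g_j$ is a polynomial without constant term in some $\Lambda^{1/b}$, $b\le N$, of degree less than $r$.

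Let $\mathcal X$ be the multiset of the $\Lambda g_j'$, and $\mathcal Y$ that of the polar parts of the $\xi_j$. Every exponent in the $g_j$ is a $p$-adic unit. So $\AS(\sum k_jg_j)$ has slope $\deg_\infty^+(\sum k_j\Lambda g_j')$, and it suffices to prove $\mathcal X=\mathcal Y$.

Let $\eta\notin\mathcal X\cup\mathcal Y$ be a polynomial without constant term in $t=\Lambda^{1/b}$, with $b\le2N^2$ and $\deg\eta\le r$. We claim that
\begin{equation}\label{E:potential}
\sum_{\xi\in\mathcal Y}\deg(\xi-\eta)\le\sum_{\xi\in\mathcal X}\deg(\xi-\eta).
\end{equation}
As $br<p$, we can write $\eta=\Lambda g'$ with $g$ of the same shape. Put $G=F(t^b,x)-g+at^{-br}$, with $a\in\F^*$ general. Theorem \ref{T:slopes} applies to $\tau F$ for each $\tau\in\F^*$. So the direct image of $\AS(\tau G)$ on the $t$-line is a lisse sheaf in degree $n$ that is totally wild at $t=0$. Hence $\AS(\tau G)$ has compactly supported cohomology only in degree $n+1$, of dimension $\beta(\tau)$, say. By (\ref{E:GOS}),
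\[
\beta(1)=Nbr+b\sum_{\xi\in\mathcal X}\deg(\xi-\eta).
\]

These cohomology groups form a sheaf on the $\tau$-torus. Its shift is perverse, because the projection is affine. So $\beta(\tau)$ is at most its generic value $\beta$. By (\ref{E:GOS}), by (A) for $\tau G$ in $n+2$ variables, and by Lemma \ref{L:volume},
\[
\sum_{\tau\in\F^*}(\beta-\beta(\tau))\le2brN\le4rN^3<p-1 .
\]
The $L$-functions of $\tau G$ for $\tau\in\F_p^*$ are Galois conjugate, so $\beta(\tau)$ is constant on $\F_p^*$. Therefore $\beta(1)=\beta$.

By Lemma \ref{L:phase}, $\beta$ is at least the sum of the Milnor numbers of $G$. That sum is the number of zeros in $\F^*$ of $\prod_j(\xi_j-\eta-ra\Lambda^{-r})$, a Laurent polynomial in $t$. It has a pole of order $b\sum_{\mathcal Y}\deg(\xi-\eta)$ at $\infty$, and of order at least $Nbr$ at $0$. This proves (\ref{E:potential}).

Taking for $\eta$ a general multiple of $\Lambda^r$ shows that all elements of $\mathcal Y$ have degree at most $r$. Suppose $\mathcal X\neq\mathcal Y$. Let $\alpha$ be the largest exponent such that the two multisets differ after deleting all terms of exponent less than $\alpha$. Some truncation $\eta_0$ then occurs more often in $\mathcal X$ than in $\mathcal Y$. Let $\alpha'$ be the largest exponent below $\alpha$ occurring in either multiset, or $\alpha/2$ if there is none. Take $\eta=\eta_0+a'\Lambda^{\alpha'}$ with $a'$ general. Its denominator is at most $2N^2$.

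If $\xi$ has truncation $\eta_0$, then $\deg(\xi-\eta)=\alpha'$. Otherwise $\deg(\xi-\eta)=\max(\alpha,\deg(\xi-\eta_0))$. This maximum depends only on the terms of $\xi$ of exponent greater than $\alpha$, and on those terms the two multisets agree. So the right side of (\ref{E:potential}) is smaller than the left by a positive multiple of $\alpha-\alpha'$, a contradiction.
\end{proof}

\end{document}
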